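\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
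\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lin}{\mathfrak{L}}
\newcommand{\Mor}{\mathfrak{M}}
\newcommand{\Ord}{\mathbf{\Delta}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\PHF}{\mathcal{P}^{\mathrm{HF}}}
\newcommand{\Pgr}{\mathcal{P}^{\mathrm{gr}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}

\title[Dualizability of higher representations]{On the dualizability of some higher representations in Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the 2-representations of Khovanov's dg monoidal category $\Uc$, with the tensor product that governs the gluing of bordered Heegaard Floer algebras, form a 3-dualizable monoidal 2-category. By the cobordism hypothesis, they are the value on a point of a framed three-dimensional TQFT that assigns chain complexes to closed 3-manifolds. The corresponding decategorified object is not 3-dualizable. We also construct a graded version of the theory over the sphere spectrum and compute its value on the 2-sphere.
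\end{abstract}

\maketitle

\section{Introduction}

Bordered Heegaard Floer homology \cite{LOT,Zarev} associates a differential algebra to a combinatorial presentation of a sutured surface $(F,S_+,S_-,\Lambda)$. Extending work of Douglas--Manolescu \cite{DM}, Manion and Rouquier \cite{MR} showed that every boundary interval gives a 2-action on this algebra of a dg monoidal category $\Uc$ due to Khovanov \cite{Khovanov}. They also showed that gluing along an open pair of pants is a tensor product of 2-representations. In \cite{ManionDecat}, Manion works out the decategorified picture. There $\Uc$ becomes the Hopf algebra $\F_2[E]/(E^2)$, a surface is assigned $\wedge^*H_1(F,S_+;\F_2)$, and these spaces glue along intervals as in an open TQFT.

Three further problems are raised in \cite{ManionDecat}: to categorify the gluing theorem, to bring 3-manifolds into the same framework, and to extend the theory down to points, with gluing along circles as well as intervals. Shende and Zhou \cite{SZ} have recently solved the first problem for Fukaya categories of symmetric products. In particular, they make the tensor product into a coherent monoidal structure. The question of dimension zero is also posed in \cite{MR}, and \cite{ManionEF} proposes an answer: the Heegaard Floer invariant of a point should be the 2-category of 2-representations of $\Uc$ together with its tensor product. We show here that this candidate does determine a fully extended TQFT, and that the TQFT reaches dimension three.

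According to the cobordism hypothesis \cite{BD,LurieTFT}, a framed $n$-dimensional TQFT extended down to points is the same thing as an $n$-dualizable object of its target. Our target is the Morita 3-category $\Mor$ of monoidal linear 2-categories, bimodules, bimodule functors, and natural transformations; see Section~\ref{sec:Morita}. Let $\PHF$ be the 2-category of ungraded 2-representations of $\Uc$ on presentable stable $\F_2$-linear categories, with the monoidal structure of \cite{SZ}.

\begin{theorem}\label{thm:IntroHF}
The monoidal 2-category $\PHF$ is a 3-dualizable object of $\Mor$.
\end{theorem}

The papers \cite{MR,ManionDecat} work over $\F_2$ and mostly leave gradings aside. If one keeps track of weights, a 2-representation of $\Uc$ becomes a chain complex of stable categories, and both restrictions can be removed. The proof of the next theorem uses no Floer theory.

\begin{theorem}\label{thm:IntroGraded}
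Let $\kk$ be a commutative ring or a commutative ring spectrum. The 2-category $\Pgr$ of chain complexes of presentable stable $\kk$-linear categories has a monoidal structure, given on a pair of free complexes by the formula of Manion and Rouquier, for which it is a 3-dualizable object of $\Mor$.
\end{theorem}

The decategorified picture suggests the opposite conclusion. A 3-dualizable finite tensor category is separable, and therefore semisimple \cite{DSPS}, while the category of $\F_2[E]/(E^2)$-modules is not. This obstruction disappears after categorification. The reason is that linear maps are replaced by functors, and a colimit along functors with adjoints behaves like a direct sum. The morphism categorifying $E$ has no adjoint, but it acquires one when it is tensored with a free 2-representation. On a circle, enough morphisms can be put into this form. Theorem~\ref{thm:Criterion} turns this observation into a general criterion for 3-dualizability.

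\subsection*{A TQFT interpretation}

The theorems above are unconditional statements of algebra. Combining them with the cobordism hypothesis \cite[Theorem 2.4.6]{LurieTFT} gives the following.

\begin{corollary}\label{cor:IntroTQFT}
There are symmetric monoidal functors $Z^{\mathrm{HF}}$ and $Z^{\mathrm{gr}}$ from the framed bordism 3-category to $\Mor$ whose values on a point are $\PHF$ and $\Pgr$. They assign a 2-category to each closed 1-manifold, a stable category to each closed surface, and a chain complex to each closed 3-manifold. For $Z^{\mathrm{gr}}$ over the sphere spectrum, the invariant of a closed 3-manifold is a spectrum.
\end{corollary}

These theories satisfy gluing formulas in every codimension, with no admissibility condition on the cobordisms. In particular, they are defined on closed surfaces, which have no arc diagrams.

The proof of Theorem~\ref{thm:IntroHF} describes the saddle and the disk explicitly. We show in Proposition~\ref{prop:Surfaces} that assembling a surface with boundary by these rules gives the Fukaya categories of its symmetric products. By Auroux \cite{Auroux}, these are the module categories of the strands algebras, whose Grothendieck groups are the spaces studied in \cite{ManionDecat}.

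\subsection*{The sphere}

In the graded theory we can also compute the simplest closed examples. Write $\Vect$ for the category of $\kk$-modules.

\begin{theorem}\label{thm:IntroSphere}
We have $Z^{\mathrm{gr}}(S^2)\simeq\Vect$. Consequently $Z^{\mathrm{gr}}(S^3)$ is an invertible $\kk$-module, $Z^{\mathrm{gr}}(S^2\times S^1)\simeq\kk$ for a product framing, and, for compatible framings,
\[
Z^{\mathrm{gr}}(Y\#Y')\otimes Z^{\mathrm{gr}}(S^3)\simeq Z^{\mathrm{gr}}(Y)\otimes Z^{\mathrm{gr}}(Y').
\]
\end{theorem}

These properties match those of $\widehat{HF}$ with totally twisted coefficients. However, we do not prove that the invariant of a general closed 3-manifold agrees with a version of Heegaard Floer homology.

\subsection*{Relationship to other work}

The closest earlier result is the open two-dimensional TQFT of \cite{SZ}, on which Theorem~\ref{thm:IntroHF} relies for the existence of the monoidal structure. That theory concerns intervals and surfaces with boundary. Work in progress on the decategorified invariant of a point is announced in \cite{MR,ManionDecat,ManionEF}. One categorical level down, non-semisimple input leads to theories defined on only some 3-dimensional cobordisms; see for example \cite{CGPV}.

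Our approach to dualizability follows Douglas--Schommer-Pries--Snyder \cite{DSPS} and Brochier--Jordan--Snyder \cite{BJS}, who prove 3-dualizability for rigid braided categories. The use of adjoints to show that a module is dualizable is standard for rigid monoidal categories \cite[Chapter 1]{GR}. Those arguments need adjoints for the generating morphisms themselves, and the new point in Theorem~\ref{thm:Criterion} is that adjoints after tensoring are enough.

Chain complexes of stable categories and their totalizations were studied by Christ--Dyckerhoff--Walde \cite{CDW}. Our construction of $\Pgr$ rests on Kock's lax idempotent monoids \cite{Kock} and on Dyckerhoff's categorified Dold--Kan correspondence \cite{Dyckerhoff}. We reprove the version of the latter that we need.

\subsection*{Future directions}

We expect that $Z^{\mathrm{gr}}(Y)$ computes totally twisted $\widehat{HF}(Y)$ and that $Z^{\mathrm{HF}}(Y)$ computes $HF^+(Y)$. A proof would give a fully local construction of Heegaard Floer homology from a categorified Hopf algebra, as envisioned by Crane and Frenkel \cite{CF}. It would require comparing the mapping class group actions of Corollary~\ref{cor:IntroTQFT} with the bimodules of bordered Floer theory. It would also be interesting to know which of the adjoints needed for 4-dimensional cobordisms exist.

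\subsection*{Organization}

Section~\ref{sec:Background} reviews the categorical setting. Section~\ref{sec:Criterion} proves the general criterion, and Section~\ref{sec:LaxIdempotent} reduces its hypotheses to a property of a single morphism. Section~\ref{sec:Graded} proves Theorems~\ref{thm:IntroGraded} and \ref{thm:IntroSphere}, and Section~\ref{sec:HF} proves Theorem~\ref{thm:IntroHF}.

\section{Higher representations and dualizability}\label{sec:Background}

\subsection{Linear categories and 2-categories}

All categories are $\infty$-categories, and we enlarge the universe when necessary. Fix a commutative ring spectrum $\kk$. The ungraded setting of \cite{MR,ManionDecat} is the case $\kk=\F_2[t^{\pm1}]$ with $t$ in degree one.

Let $\V$ be the symmetric monoidal category of presentable stable $\kk$-linear categories and colimit-preserving functors. Its unit is $\Vect$. Let $\V_\omega\subset\V$ consist of the compactly generated categories and the functors preserving compact objects. This subcategory is presentable, and its inclusion preserves tensor products and colimits. Objects of $\V_\omega$ are dualizable in $\V$, and morphisms of $\V_\omega$ have right adjoints in $\V$. We say that some objects \emph{generate} a category in $\V$ if they do so under colimits and shifts.

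A \emph{linear 2-category} is a $\V$-module in large categories with small colimits \cite[Section 4.8]{HA}; compare \cite{Stefanich}. These form a symmetric monoidal 2-category $\Lin$, whose tensor product we write as $\boxtimes$. Let $\Lin_\omega$ be the category of presentable $\V_\omega$-modules. Extension of scalars $\Lin_\omega\to\Lin$ preserves tensor products and colimits. An object $x$ of a $\V$-module or $\V_\omega$-module is \emph{atomic} if the enriched functor $\Hom(x,-)$ preserves colimits and commutes with tensoring. Retracts of atomic objects are atomic.

Let $\Cc$ be a small category enriched in $\V_\omega$. A morphism of $\Cc$ is any object of a category $\Cc(x,y)$, and it is \emph{compact} if it is a compact object there. Adjoints of morphisms are not required to be compact. The category $\Cc^\op$ reverses morphisms but not the maps between them, so it exchanges left and right adjoints.

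We write $P_\omega(\Cc)\in\Lin_\omega$ and $P(\Cc)\in\Lin$ for the presheaves on $\Cc$ with values in $\V_\omega$ and in $\V$. The former is a non-full subcategory of the latter. We identify $x\in\Cc$ with the presheaf it represents, and we put $x^\flat=\Hom(x,-)\in P(\Cc^\op)$. We use the following standard facts; see \cite{Hinich,Heine} and \cite[Section 4.8.5]{HA}.
\begin{enumerate}
\item[(P1)] The functor $P_\omega$ preserves tensor products and colimits, and $P(\Cc)$ is obtained from $P_\omega(\Cc)$ by extension of scalars. The dual of $P(\Cc)$ in $\Lin$ is $P(\Cc^\op)$.
\item[(P2)] If an object of $\Lin_\omega$ is generated under colimits and tensors by a set of atomic objects, then it is $P_\omega$ of the full enriched subcategory on these objects.
\item[(P3)] A morphism $P(\Cc)\to P(\Dc)$ in $\Lin$ is given by a bimodule $K(d,c)$. It has a right adjoint in $\Lin$ if and only if every $K(-,c)\in P(\Dc)$ is atomic. Dually, it has a left adjoint if and only if every $K(d,-)\in P(\Cc^\op)$ is atomic.
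\item[(P4)] Every $M\in P_\omega(\Cc)$ is the colimit of its bar resolution, a simplicial object of $P_\omega(\Cc)$ with terms
\[
\bigoplus_{x_0,\dots,x_n}x_0\otimes\Cc(x_0,x_1)\otimes\cdots\otimes\Cc(x_{n-1},x_n)\otimes M(x_n).
\]
\end{enumerate}

\subsection{The Morita 3-category}\label{sec:Morita}

Let $\Mor$ be the symmetric monoidal 3-category of algebras in $\Lin$, bimodules, bimodule functors, and natural transformations \cite{Haugseng,JFS}. We regard an algebra in $\Lin_\omega$ as an object of $\Mor$ by extending scalars.

Every algebra $\A$ has as its dual the algebra $\A^\rev$ with reversed multiplication. The evaluation 1-morphism is $\A$ itself, viewed as a module over $\A^e=\A\boxtimes\A^\rev$. If $\A$ has a dual $\A^\vee$ in $\Lin$, then the evaluation has $\A^\vee$ as an adjoint on one side \cite[Section 4.6.2]{HA}. The unit and counit of this adjunction are
\begin{equation}\label{eq:uv}
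u\colon\A^e\longrightarrow\A\boxtimes\A^\vee=\End(\A),\qquad v\colon\A^\vee\boxtimes_{\A^e}\A\longrightarrow\V,
\end{equation}
where $u(a\boxtimes b)=a\otimes-\otimes b$ and $v$ is induced by the duality pairing. In a TQFT these are a saddle and a disk. The next lemma is well known; compare \cite[Remark 3.4.22]{LurieTFT} and \cite{Araujo}.

\begin{lemma}\label{lem:ThreeDualizable}
If $u$ and $v$ have left and right adjoints in $\Mor$, then $\A$ is 3-dualizable.
\end{lemma}

\begin{proof}
Write the adjunction as $f\dashv g$. Taking left adjoints in the triangle identities shows that $v^L$ and $u^L$ are a unit and a counit for an adjunction $g\dashv f$. The same is true of $v^R$ and $u^R$. By uniqueness of adjunction data, $u^R$ and $v^R$ differ from $u^L$ and $v^L$ by invertible 2-morphisms. It follows inductively that $u$ and $v$ have adjoints of all orders. Thus the evaluation has adjoints of all orders, and all the units and counits involved again have adjoints of all orders. The coevaluation is the dual of the evaluation up to the symmetry, so it has the same property.
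\end{proof}

\begin{lemma}\label{lem:ModuleAdjoint}
Suppose an algebra in $\Lin$ is generated under colimits and tensors by objects with left and right duals. If a morphism $G$ of modules over it has an adjoint $G'$ in $\Lin$, then $G'$ is an adjoint of $G$ as a morphism of modules.
\end{lemma}

\begin{proof}
We must show that the canonical comparison between $b\otimes G'(-)$ and $G'(b\otimes-)$ is invertible for all $b$. When $b$ has duals, this comparison is conjugate to the equivalence expressing that $G$ commutes with a dual of $b$. Both sides preserve colimits and tensors in $b$, so the general case follows.
\end{proof}

\subsection{Representations of \texorpdfstring{$\Uc$}{U}}

The dg monoidal category $\Uc$ is generated by an object $e$ and an endomorphism of $e\otimes e$ whose differential is the identity. The endomorphism algebra of $e^{\otimes n}$ is the ground field for $n\le1$ and is acyclic for $n\ge2$ \cite{Khovanov}. Passing to modules therefore turns $\Uc$ into the algebra
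\[
U=\Vect\oplus\Vect\cdot e,\qquad e\otimes e\simeq0,
\]
in $\V_\omega$. This is the quotient of the free algebra on $e$ by the ideal generated by $e\otimes e$. Since the vanishing of a functor is a property, a $U$-module is a category with an endofunctor whose square is zero. A weight-graded $U$-module is a chain complex of categories in the sense of \cite{CDW}.

\section{Adjoints after tensoring}\label{sec:Criterion}

We begin with a source of atomic objects.

\begin{lemma}\label{lem:Colimits}
Let $X$ be the colimit of a small diagram of atomic objects $X_\alpha$ in $P(\Cc)$. If every arrow of the diagram has a right adjoint in $P(\Cc)$, then $X$ is atomic.
\end{lemma}

\begin{proof}
The category $\Hom(X,Y)$ is the limit of the $\Hom(X_\alpha,Y)$ along the precomposition functors $f^*$. If $f\dashv r$, then $r^*\dashv f^*$. Hence this limit is the colimit in $\V$ of the diagram of left adjoints \cite[Section 5.5.3]{HTT}. The functors $r^*$ are natural and $\V$-linear in $Y$, so this identification is too \cite[Section 4.7.4]{HA}. It exhibits $\Hom(X,-)$ as a colimit of functors that preserve colimits and tensors.
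\end{proof}

In particular, arbitrary direct sums of atomic objects are atomic. So is the tensor of an atomic object with a dualizable category.

\begin{proposition}\label{prop:Restriction}
Let $\varphi\colon\Cc\to\Dc$ be a functor of categories enriched in $\V_\omega$. Suppose that each $\Cc(x,y)$ is generated by morphisms $g$ for which $\varphi(g)$ has a right adjoint in $\Dc$.
\begin{enumerate}
\item If $G\colon M\to N$ is a morphism in $P_\omega(\Dc)$, then its restriction $\varphi^*G$ has a right adjoint in $P(\Cc)$.
\item If $\varphi^*$ takes representable presheaves to atomic objects, then $\varphi^*M$ is atomic in $P(\Cc)$ for every $M\in P_\omega(\Dc)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each component of $G$ preserves compact objects, so it has a colimit-preserving right adjoint $G^R$. These adjoints form a right adjoint of $\varphi^*G$ provided that the mate
\[
\varphi(g)^*\circ G^R\longrightarrow G^R\circ\varphi(g)^*
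\]
is invertible for every morphism $g$ of $\Cc$. Both sides preserve colimits in $g$, so we may assume that there is an adjunction $\varphi(g)\dashv r$. Then $r^*\dashv\varphi(g)^*$, and the mate is conjugate to the equivalence $r^*G\simeq Gr^*$. This proves (1).

For (2), apply the colimit-preserving functor $\varphi^*$ to the bar resolution (P4). Each resulting term is a direct sum of atomic objects tensored with compactly generated categories, so it is atomic. Each arrow has a right adjoint by (1). Now use Lemma~\ref{lem:Colimits}.
\end{proof}

\begin{theorem}\label{thm:Criterion}
Let $\A_\omega$ be an algebra in $\Lin_\omega$, generated by a set $\Gc_0$ of atomic objects. Assume the following.
\begin{enumerate}
\item Every object of $\Gc_0$ has left and right duals, and these belong to $\Gc_0$ up to equivalence.
\item For $x,y\in\Gc_0$, the category $\Hom(x,y)$ is generated by morphisms $g$ such that $a\otimes g$ has a right adjoint for all $a\in\Gc_0$.
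\end{enumerate}
Then the extension of scalars $\A$ of $\A_\omega$ is 3-dualizable in $\Mor$.
\end{theorem}

The unit $\one$ is not assumed to be atomic or to lie in $\Gc_0$. We keep the hypotheses of the theorem for the rest of this section. We name the duals $a^*$ and ${}^*a$ so that
\[
\Hom(x,a\otimes y)\simeq\Hom(a^*\otimes x,y),\qquad\Hom(x,y\otimes a)\simeq\Hom(x\otimes{}^*a,y).
\]
Let $\Gc_1$ and $\Gc$ be the full enriched subcategories on the tensor products of at least one, respectively at least two, objects of $\Gc_0$. Their objects are atomic, because tensoring with a dualizable object has a right adjoint in $\Lin_\omega$. Every $a\in\Gc_0$ is a retract of $a\otimes a^*\otimes a$. Hence (P2) gives
\[
\A=P(\Gc_0)=P(\Gc_1)=P(\Gc),\qquad\A^\vee=P(\Gc^\op).
\]

\begin{lemma}\label{lem:Whisker}
Let $f$ be a compact morphism of $\Gc_1$ and let $a\in\Gc_1$. Then $a\otimes f$ has a right adjoint and $f\otimes a$ has a left adjoint.
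\end{lemma}

\begin{proof}
Tensoring preserves adjunctions, so we may assume that $a\in\Gc_0$. Restriction along $a^*\otimes-\colon\Gc_0\to\Gc_1$ is the functor $a\otimes-$ on $\A$. The first claim is therefore Proposition~\ref{prop:Restriction}(1). Taking duals reverses morphisms and the order of tensor factors, and it preserves the direction of maps between morphisms. It thus converts the first claim into the second.
\end{proof}

\begin{lemma}\label{lem:Saddle}
The functor $u$ of \eqref{eq:uv} has left and right adjoints in $\Lin$.
\end{lemma}

\begin{proof}
As a morphism $P(\Gc\otimes\Gc)\to P(\Gc\otimes\Gc^\op)$, the functor $u$ is given by the bimodule
\[
K(c,d;a,b)=\Hom(c,a\otimes d\otimes b).
\]
We check both conditions in (P3).

Fix $a$ and $b$. Then $K\simeq\Hom(a^*\otimes c,d\otimes b)$ is the restriction of the presheaf $\Hom(-,-)\in P_\omega(\Gc\otimes\Gc^\op)$ along
\[
\varphi=(a^*\otimes-)\otimes(-\otimes b)^\op.
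\]
The morphism categories of $\Gc\otimes\Gc^\op$ are generated by tensor products of two compact morphisms. By Lemma~\ref{lem:Whisker}, $\varphi$ takes these to morphisms with right adjoints; recall that a right adjoint in $\Gc^\op$ is a left adjoint in $\Gc$. Moreover, $\varphi^*$ takes the representable $x\boxtimes y^\flat$ to the representable $(a\otimes x)\boxtimes(y\otimes{}^*b)^\flat$. By Proposition~\ref{prop:Restriction}(2), $K(-,-;a,b)$ is atomic.

Now fix $c$ and $d$, and write $c=c_1\otimes c_2$ with $c_1,c_2\in\Gc_1$. Then
\[
K\simeq\Hom\bigl(c_1,(a\otimes d)\otimes(b\otimes c_2^*)\bigr).
\]
As a function of $(a,b)$, this is the restriction of $\Hom(c_1,-\otimes-)\in P_\omega(\Gc^\op\otimes\Gc^\op)$ along $(-\otimes d)^\op\otimes(-\otimes c_2^*)^\op$. The hypotheses of Proposition~\ref{prop:Restriction}(2) hold for the same reasons, so $K(c,d;-,-)$ is atomic.
\end{proof}

We turn to the disk. Its source $\Hc=\A^\vee\boxtimes_{\A^e}\A$ is the 2-category assigned to a circle. It is the extension of scalars of the colimit $\Hc_\omega$ of the cyclic bar construction, whose terms are
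\[
\A_\omega^\vee\boxtimes\A_\omega^{\boxtimes n}=P_\omega(\Gc^\op\otimes\Gc^{\otimes n}).
\]
The colimit can be computed using the face maps alone. The two actions on $\A^\vee$ are given by $x^\flat\cdot a=(a^*\otimes x)^\flat$ and $a\cdot x^\flat=(x\otimes{}^*a)^\flat$, so the face maps take representables to representables. Their right adjoints are thus restriction functors, and $\Hc_\omega$ is the limit along these.

Let $T(x)\in\Hc_\omega$ be the image of $x^\flat$, so that $T$ is a contravariant enriched functor on $\Gc_1$. The projection from the limit to its zeroth term is conservative and preserves colimits and tensors. The objects $T(c)$ with $c\in\Gc$ are therefore atomic generators. Thus $\Hc=P(\Tc)$, where $\Tc$ is the category enriched in $\V_\omega$ that they span. The two actions of $a^*$ on $x^\flat$ become equivalent in $\Hc$, which gives
\begin{equation}\label{eq:Rotation}
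T(x\otimes a)\simeq T(a^{**}\otimes x)
\end{equation}
naturally in $x\in\Gc_1$.

\begin{lemma}\label{lem:Circle}
Each morphism category of $\Tc$ is generated by morphisms that have left adjoints.
\end{lemma}

\begin{proof}
We first show that $T(f)$ has a left adjoint for every compact morphism $f$ of $\Gc$. Write $f\colon x\otimes a\to b\otimes y$ with $a,b\in\Gc_0$ and $x,y\in\Gc_1$. Let $g\colon x\to b\otimes y\otimes a^*$ be the corresponding morphism, and let $h\colon y\otimes a^*\otimes a\to y$ be given by the evaluation of $a$. Both are compact morphisms of $\Gc_1$, and
\[
f\simeq(b\otimes h)\circ(g\otimes a).
\]
By Lemma~\ref{lem:Whisker}, $b\otimes h$ and $a^{**}\otimes g$ have right adjoints. Since $T$ is contravariant, $T(b\otimes h)$ and $T(a^{**}\otimes g)$ have left adjoints. By \eqref{eq:Rotation}, so does $T(g\otimes a)$, and hence so does $T(f)$.

Now fix $c_0\in\Gc$ and put $M=T(c_0)$. In the description of $\Hc_\omega$ as a limit, the $n$th component of $M$ is the presheaf
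\[
M_n(c,x_1,\dots,x_n)=\Hom\bigl(T(x_n^*\otimes\cdots\otimes x_1^*\otimes c),M\bigr).
\]
In each of these categories, take the full subcategory generated by the compact morphisms with left adjoints. Tensor products of compact morphisms of $\Gc^\op\otimes\Gc^{\otimes n}$ act by precomposition with morphisms of the form $T(f)$, with $f$ compact. By the first paragraph they preserve these subcategories, so we obtain subpresheaves $N_n\subset M_n$.

The identifications of $M_n$ with restrictions of $M_{n-1}$ are induced by equivalences in $\Hc_\omega$. They therefore match $N_n$ with the restrictions of $N_{n-1}$. Thus the $N_n$ define a subobject $N\to M$ in $\Hc_\omega$. The identity of $M$ lies in $N_0(c_0)=\Hom(M,N)$, so it factors through $N$. We conclude that $N=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Criterion}]
The functor $v\colon P(\Tc)\to\V$ is defined over $\V_\omega$, and it takes $T(c)$ to the compactly generated category $\Hom(c,\one)$. This category is dualizable, hence atomic in $\V$, so $v$ has a right adjoint by (P3).

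We can also view $v$ as an object of $P_\omega(\Tc^\op)$. By Lemma~\ref{lem:Circle}, Proposition~\ref{prop:Restriction}(2) applies to the identity functor of $\Tc^\op$ and shows that this object is atomic. Hence $v$ has a left adjoint by (P3).

The functor $u$ has both adjoints in $\Lin$ by Lemma~\ref{lem:Saddle}. The algebra $\A^e$ is generated by the dualizable objects $a\boxtimes b$ with $a,b\in\Gc$, so by Lemma~\ref{lem:ModuleAdjoint} these are adjoints as bimodule functors. Lemma~\ref{lem:ThreeDualizable} completes the proof.
\end{proof}

\section{Lax idempotent generators}\label{sec:LaxIdempotent}

Let $\A_\omega$ be an algebra in $\Lin_\omega$. In this section all morphisms are morphisms of $\A_\omega$, and $\hom(x,y)$ denotes the stable category that they form. We suppress associators and unitors.

\begin{definition}[compare \cite{Kock}]
A morphism $\eta\colon\one\to A$ is \emph{lax idempotent} if the morphisms $i=A\otimes\eta$ and $j=\eta\otimes A$ fit into adjunctions
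\[
i\dashv\mu\dashv j
\]
for some $\mu\colon A\otimes A\to A$, with the unit $\id\to\mu i$ and the counit $\mu j\to\id$ invertible.
\end{definition}

Fix such an $\eta$, and let $\pi\colon A\to L$ be its cofiber. Then $q=A\otimes\pi$ and $q'=\pi\otimes A$ are the cofibers of $i$ and $j$. Precomposition with the cofiber of a morphism $f$ is fully faithful, and its image consists of the morphisms that kill $f$. The endomorphisms
\[
c=\Cone(i\mu\to\id),\qquad c'=\Fib(\id\to j\mu)
\]
of $A\otimes A$ kill $i$ and $j$ respectively. They therefore factor uniquely as $c=sq$ and $c'=s'q'$.

For every $y$, the functor $\mu^*\colon\hom(A,y)\to\hom(A\otimes A,y)$ is fully faithful, with right adjoint $i^*$ and left adjoint $j^*$. So $\hom(A\otimes A,y)$ is a recollement, and its two semiorthogonal decompositions are given by the triangles
\begin{equation}\label{eq:Triangles}
fi\mu\longrightarrow f\longrightarrow fc,\qquad fc'\longrightarrow f\longrightarrow fj\mu.
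\end{equation}

\begin{lemma}\label{lem:Mutation}
We have $q\dashv s$ and $qs\simeq\id$. The morphisms $q's\colon A\otimes L\to L\otimes A$ and $qs'$ are inverse equivalences.
\end{lemma}

\begin{proof}
By \eqref{eq:Triangles}, $f\mapsto fsq$ is the reflection of $\hom(A\otimes A,y)$ onto $\ker i^*$, which is the image of $q^*$. Thus $s^*\dashv q^*$ naturally in $y$, and so $q\dashv s$.

Since $qi\simeq0$ we have $qc\simeq q$, and hence $qs\simeq\id$. Since $\mu c\simeq0$ we have $\mu s\simeq0$, and hence $c's\simeq s$. Likewise $q's'\simeq\id$ and $cs'\simeq s'$. Therefore
\[
(qs')(q's)=qc's\simeq\id,\qquad(q's)(qs')=q'cs'\simeq\id.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Duals}
If $L$ is invertible, then $A$ has left and right duals, both equivalent to $A\otimes L^{-1}$.
\end{proposition}

\begin{proof}
Put $\ev=\pi\mu\colon A\otimes A\to L$. The morphism $cj$ is the cone of a map $i\simeq i\mu j\to j$. It kills $\eta$, because $j\eta\simeq\eta\otimes\eta\simeq i\eta$. So $cj=\coev\circ\pi$ for a morphism $\coev\colon L\to A\otimes A$. We claim that the two composites
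\[
z=(\ev\otimes A)(A\otimes\coev)\colon A\otimes L\to L\otimes A,\qquad z'=(A\otimes\ev)(\coev\otimes A)\colon L\otimes A\to A\otimes L
\]
are equivalences.

We have $zq=q'w$, where $w=(\mu\otimes A)(A\otimes cj)$. The morphism $w$ is the cone of a map from $(\mu\otimes A)(A\otimes i)\simeq i\mu$ to $(\mu\otimes A)(A\otimes j)\simeq\id$. It kills $i$, since $cj$ kills $\eta$. By uniqueness of the first decomposition in \eqref{eq:Triangles}, $w\simeq c$. Hence $z\simeq q's$.

Similarly $z'q'=qw'$, where $w'=(A\otimes\mu)(cj\otimes A)$ is the cone of a map $\id\to j\mu$ and kills $j$. By uniqueness of the second decomposition, $w'\simeq c'[1]$, and hence $z'\simeq qs'[1]$. The claim now follows from Lemma~\ref{lem:Mutation}.

Let $D=L^{-1}\otimes A$ and $\varepsilon=L^{-1}\otimes\ev\colon D\otimes A\to\one$. Use the equivalence $L^{-1}\otimes z\otimes L^{-1}$ to identify $D$ with $A\otimes L^{-1}$. Then $\coev\otimes L^{-1}$ becomes a morphism $\nu\colon\one\to A\otimes D$ satisfying $(\varepsilon\otimes D)(D\otimes\nu)\simeq\id_D$.

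It remains to show that $p=(A\otimes\varepsilon)(\nu\otimes A)$ is the identity of $A$. The first triangle identity gives $\varepsilon\circ(D\otimes p)\simeq\varepsilon$, so $\ev\circ(A\otimes p)\simeq\ev$. It follows that $z'\circ(L\otimes p)\simeq z'$. As $z'$ and $L$ are invertible, $p\simeq\id_A$. Thus $D$ is a dual of $A$ on one side. Exchanging the roles of $z$ and $z'$ gives the dual on the other side.
\end{proof}

Put $Q_k=A\otimes L^{\otimes k}$, and let $e_k\colon Q_k\to Q_{k+1}$ be the composite
\[
A\otimes L^{\otimes k}\xrightarrow{\ \pi\otimes\id\ }L^{\otimes(k+1)}\xrightarrow{\ \eta\otimes\id\ }A\otimes L^{\otimes(k+1)}.
\]

\begin{theorem}\label{thm:LaxIdempotent}
Suppose that $\eta$ is lax idempotent, that $L$ is invertible, and that the $Q_k$ with $k\in\Z$ are atomic generators of $\A_\omega$. Suppose also that each $\Hom(Q_m,Q_n)$ is generated by morphisms which, up to equivalences of source and target, are identities or are among the $e_k$. Then $\A_\omega$ defines a 3-dualizable object of $\Mor$.
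\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:Criterion} with $\Gc_0=\{Q_k\}$. By Lemma~\ref{lem:Mutation} we have $Q_m\simeq L^{\otimes m}\otimes A$, so by Proposition~\ref{prop:Duals} both duals of $Q_m$ are $Q_{-m-1}$. The morphism
\[
A\otimes e_k=(i\otimes L^{\otimes(k+1)})\circ(q\otimes L^{\otimes k})
\]
has a right adjoint, because $i\dashv\mu$ and $q\dashv s$. Hence so does $Q_m\otimes e_k\simeq L^{\otimes m}\otimes(A\otimes e_k)$.
\end{proof}

\section{The graded case}\label{sec:Graded}

\subsection{The monoidal structure}

Let $\Ord$ be the 2-category whose objects are the ordered sets $\{1<\dots<n\}$ for $n\ge0$. Its morphism category $\Ord(m,n)$ is the poset of order-preserving maps with the pointwise order. Ordinal sum makes $\Ord$ strictly monoidal. Replacing each poset $J$ by $\Vect[J]=\Fun(J^\op,\Vect)$ gives a monoidal category enriched in $\V_\omega$. By (P1), its presheaves form an algebra $\Pc_+$ in $\Lin_\omega$.

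Let $A$ be the one-element set, and write $A^n$ for its tensor powers. The map $\eta\colon\one\to A$ is lax idempotent. Indeed, $i$ and $j$ pick out the smaller and the larger element of $A^2$, and $\mu$ is the unique map $A^2\to A$. We use the notation of Section~\ref{sec:LaxIdempotent}, noting that $L$ is not yet invertible.

Since $A^m$ is atomic, we have
\begin{equation}\label{eq:Quotient}
\Hom(A^m,A^n\otimes L^{\otimes k})=\Vect[\Ord(m,n+k)]\big/\bigl\langle\text{maps missing one of the last $k$ elements}\bigr\rangle.
\end{equation}
If a poset is the disjoint union of a down-set and an up-set, then the two sets of representables give a semiorthogonal decomposition. In that case $\Vect[-]$ of either part maps by an equivalence to the quotient by the other part.

\begin{lemma}\label{lem:Shift}
If $x$ and $y$ are retracts of positive tensor powers of $A$, then $-\otimes L$ and $L\otimes-$ are fully faithful on $\Hom(x,y)$, with images $\Hom(x\otimes L,y\otimes L)$ and $\Hom(L\otimes x,L\otimes y)$.
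\end{lemma}

\begin{proof}
We may take $x=A^m$ and $y=A^n$. The maps in $\Ord(m+1,n+1)$ that hit the last element form an up-set isomorphic to $\Ord(m,n+1)$. By \eqref{eq:Quotient}, the functor
\[
\Hom(x,y\otimes A)\longrightarrow\Hom(x\otimes A,y\otimes L),\qquad f\mapsto(y\otimes\pi\mu)\circ(f\otimes A),
\]
is an equivalence. Under it, precomposition with $x\otimes\eta$ corresponds to postcomposition with $y\otimes\pi$.

The kernel of the former is $\Hom(x\otimes L,y\otimes L)$. The kernel of the latter is $\Hom(x,y)$, embedded by $y\otimes\eta$, again by \eqref{eq:Quotient}. The resulting equivalence between these kernels is $f\mapsto f\otimes L$. The argument for $L\otimes-$ is the same, using the down-set of maps that hit the first element.
\end{proof}

By Lemma~\ref{lem:Mutation}, $Q_k$ is a retract of $A^{k+1}$ for $k\ge0$, so it is atomic. Let $\Ic\subset\Pc_+$ be the full subcategory that these objects generate under colimits and tensors.

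\begin{lemma}\label{lem:DoldKan}
\leavevmode
\begin{enumerate}
\item For $m,n\ge0$, the category $\Hom(Q_m,Q_n)$ is $\Vect$, generated by the identity, if $n=m$. It is $\Vect$, generated by $e_m$, if $n=m+1$. Otherwise it is zero.
\item We have $A^n\in\Ic$ for $n\ge1$, and $x\otimes L^{\otimes2}\in\Ic$ for every $x\in\Pc_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Lemma~\ref{lem:Shift} reduces us to the cases $m=0$ and $n=0$. The case $m=0$ is \eqref{eq:Quotient}. If $n=0$ and $m\ge1$, then $\Hom(Q_m,A)$ is contained in the kernel of a face functor $\Hom(A^{m+1},A)\to\Hom(A^m,A)$. This is an equivalence between two copies of $\Vect$, so the kernel is zero.

For (2), an object $x$ lies in $\Ic$ exactly when $\hom(x,-)$ inverts every morphism that is inverted by all the $\hom(Q_k,-)$. By \eqref{eq:Triangles}, tensored with $L^{\otimes k}$, the category $\hom(A\otimes Q_k,y)$ is a recollement of $\hom(Q_k,y)$ and $\hom(Q_{k+1},y)$. Postcomposition commutes with all the functors of this recollement. So it is an equivalence whenever it is one on the two pieces, and therefore $A\otimes Q_k\in\Ic$.

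By induction $A^n\in\Ic$ for $n\ge1$. Clearly $\Ic$ is preserved by $-\otimes L$. Finally, $L^{\otimes2}$ is the cofiber of $\eta\otimes L$, and hence also of $e_0=(\eta\otimes L)\pi$, so it lies in $\Ic$. Since the $A^n$ with $n\ge0$ generate $\Pc_+$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IntroGraded}]
Define a left $\Pc_+$-module in $\Lin_\omega$ by
\[
\Pgr=\operatorname{colim}\bigl(\Pc_+\xrightarrow{-\otimes L}\Pc_+\xrightarrow{-\otimes L}\cdots\bigr).
\]
By Lemma~\ref{lem:DoldKan}(2), its underlying object is the corresponding colimit of copies of $\Ic$. By (P1), (P2), and Lemma~\ref{lem:Shift}, it is $P_\omega$ of a category with objects $Q_k$ for $k\in\Z$, whose morphism categories are as in Lemma~\ref{lem:DoldKan}(1). A presheaf on this category is a chain complex of categories, with differentials $e_k^*$.

The left action of $L$ on $\Pgr$ takes $Q_k$ to $Q_{k+1}$ by Lemma~\ref{lem:Mutation}. It is fully faithful on these generators by Lemma~\ref{lem:Shift}, so it is an equivalence. It follows that restriction
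\[
\End_{\Pc_+}(\Pgr)\longrightarrow\Hom_{\Pc_+}(\Pc_+,\Pgr)=\Pgr
\]
is an equivalence, because the source is the limit of a tower of copies of $\Pgr$ along the action of $L$. We use this to give $\Pgr$ the algebra structure of $\End_{\Pc_+}(\Pgr)^\rev$.

The endomorphism algebra of the arrow $\Pc_+\to\Pgr$ of left modules is
\[
\End_{\Pc_+}(\Pc_+)\times_{\Pgr}\End_{\Pc_+}(\Pgr)\simeq\End_{\Pc_+}(\Pc_+).
\]
Its second projection makes $\Pc_+\to\Pgr$ into a morphism of algebras. In $\Pgr$, the morphism $\eta$ is still lax idempotent, its cofiber $L$ is invertible, and $Q_k=A\otimes L^{\otimes k}$ for all $k\in\Z$. Theorem~\ref{thm:LaxIdempotent} now shows that $\Pgr$ is 3-dualizable.

It remains to describe the tensor square of the free complex $A=(\Vect\to\Vect)$; the other free complexes are its shifts by powers of $L$. The complex $A\otimes A$ has the form
\[
\Vect\longrightarrow\Vect[\{i<j\}]\longrightarrow\Vect.
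\]
Its middle term $\Hom(Q_0,A\otimes A)$ is freely generated by an arrow $i\to j$, whose endpoints come from the differentials of the two factors. Its first term $\Hom(Q_1,A\otimes A)$ is generated by $s$, and the differential of $s$ is
\[
se_0=sqj=cj=\Cone(i\to j).
\]
This is the formula of \cite{MR}, in the form given in \cite{CDW}.
\end{proof}

\begin{remark}
The morphism $e_0\colon Q_0\to Q_1$ is nonzero and $\Hom(Q_1,Q_0)=0$. So $e_0$ has no adjoint on either side, and tensoring with $a$ in Theorem~\ref{thm:Criterion}(2) is essential.
\end{remark}

\subsection{The sphere}

In this subsection we extend scalars to $\V$ and write $\Pc$ for $\Pgr$. Let $\mathcal Z=\Hom_{\Pc^e}(\Pc,\Pc)$ be its Drinfeld center.

\begin{proposition}\label{prop:Sphere}
The endomorphism category of the unit of $\mathcal Z$ is $\Vect$.
\end{proposition}

\begin{proof}
We first record that $\Hom_\Pc(A^m,A^n)=\Vect[\Ord(m,n)]$ whenever $\Ord(m,n)$ is nonempty. For $m,n\ge1$ this holds because $\Ic\to\Pgr$ is fully faithful. For $m=0$, use that $\one$ is the cofiber of $e_{-2}$, so that $\Hom(\one,A^n)$ is the kernel of
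\[
\Hom(Q_1,A^n\otimes L^{\otimes2})\longrightarrow\Hom(Q_0,A^n\otimes L^{\otimes2}).
\]
The target is zero by \eqref{eq:Quotient}. The source is $\Vect$, generated by the image of $\eta^{\otimes n}$. This follows from Lemma~\ref{lem:Shift} and \eqref{eq:Quotient} when $n\ge1$, and from Lemma~\ref{lem:DoldKan}(1) when $n=0$.

Since $L$ is invertible in $\Pc$, we have $\Pc\boxtimes_{\Pc_+}\Pc\simeq\Pc$, and hence $\mathcal Z\simeq\Hom_{\Pc_+^e}(\Pc_+,\Pc)$. The bar resolution of $\Pc_+$ presents this as the totalization of the categories of 2-functors $\Ord^n\to\Pc$. The unit is given by the $n$-fold products $G_n\colon\Ord^n\to\Pc$. Its endomorphism category is therefore the totalization of the categories $\End(G_n)$.

Let $K_n\colon\Ord^n\to\V$ be the constant functor with value $\Vect$. Since $\Ord^n$ has an initial object, $\End(K_n)\simeq\Vect$. Tensoring with $G_n$ gives a cosimplicial functor $\End(K_n)\to\End(G_n)$. We claim that it is fully faithful, and that its image consists of the transformations whose components have the form $V\otimes\id$ with $V\in\Vect$.

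To see this, write $\End(G_n)$ as the totalization over $r$ of
\[
\prod_{x_0,\dots,x_r}\Fun\bigl(\Ord^n(x_0,x_1)\times\dots\times\Ord^n(x_{r-1},x_r),\ \Hom(G_nx_0,G_nx_r)\bigr),
\]
and write $\End(K_n)$ in the same way. On each factor our functor is $V\mapsto V\otimes G$, where $G$ sends a chain of morphisms to the image under $G_n$ of its composite. By the first paragraph, the values of $G$ are compact, and the mapping complex from $G(f)$ to $G(g)$ is $\kk$ whenever $f\le g$. Mapping complexes in a functor category on a poset are limits over the pairs $f\le g$, so $V\mapsto V\otimes G$ is fully faithful. An object of the totalization lies in the image exactly when its component with $r=0$ does. This proves the claim.

Finally, an endomorphism of the unit of $\mathcal Z$ has a component $V\in\End(G_0)=\End(\one)=\Vect$. Its component in $\End(G_n)$ is obtained from $V$ by coface maps, so it lies in the image of $\End(K_n)$. The endomorphism category is thus the totalization of the constant cosimplicial category $\Vect$.
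\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IntroSphere}]
One hemisphere is the unit $\V\to\mathcal Z$ of the adjunction expressing that $\Pc$ is dualizable over $\Pc^e$. This functor picks out the unit of $\mathcal Z$, and the other hemisphere is its right adjoint. So $Z^{\mathrm{gr}}(S^2)\simeq\Vect$ by Proposition~\ref{prop:Sphere}.

The invariant of $S^2\times S^1$ is the trace of the identity of $\Vect$, which is $\kk$. The two 3-balls give the unit and the trace of a Frobenius algebra structure on $Z^{\mathrm{gr}}(S^2)$. A nondegenerate trace on $\Vect$ is given by an invertible module, so $Z^{\mathrm{gr}}(S^3)$ is invertible.

Finally, $Y\sqcup Y'$ and $(Y\#Y')\sqcup S^3$ are two ways of gluing the same four pieces along 2-spheres, namely two punctured manifolds and two balls. Each piece acts by tensoring with a $\kk$-module, so the two invariants agree.
\end{proof}

\section{The Heegaard Floer case}\label{sec:HF}

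Take $\kk=\F_2[t^{\pm1}]$. Let $F$ be a surface with boundary and with a set of stops on its boundary. Write $\W(F)\in\V_\omega$ for the direct sum over $n$ of the module categories of the partially wrapped Fukaya categories of $\Sym^n(F)$. Let $D_n$ be the disk with $n$ stops. We use the following results of Shende and Zhou \cite[Section 1]{SZ}, with ungraded coefficients and with the grading by $n$ forgotten.
\begin{enumerate}
\item[(W1)] The strip gives the algebra $\W(D_2)=U$, and the stops of $F$ give commuting actions of $U$ on $\W(F)$. Gluing two surfaces along $m$ pairs of stops corresponds to the relative tensor product over $U^{\otimes m}$.
\item[(W2)] The formula $x\star y=\W(D_3)\otimes_{U\otimes U}(x\otimes y)$ defines a monoidal structure on $U$-modules, with unit $\W(D_1)=\Vect$. It is the totalization of \cite{CDW}, which is the tensor product of \cite{MR} for stable categories.
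\end{enumerate}
By definition, $\PHF$ is this monoidal 2-category.

We also use the standard description of $\W(D_3)$; see \cite{Auroux,DJL}. It has three summands: $\Vect$, generated by the empty configuration $\emptyset$; the category of representations of the $A_2$ quiver; and $\Vect$ again. The three actions $E_1,E_2,E_3$ take $\emptyset$ to objects $\ell_1,\ell_2,\ell_3$ of the middle summand. Up to shift, these are the three indecomposable objects, and they form an exact triangle. Each $E_r$ identifies the quotient of the middle summand by $\ell_r$ with the last summand.

\begin{proof}[Proof of Theorem~\ref{thm:IntroHF}]
We verify the hypotheses of Theorem~\ref{thm:LaxIdempotent}. Let $A=U$ be the free module. It is an atomic generator, and $\End(A)$ is generated by the identity and by right multiplication by $e$. Let $\eta\colon\Vect\to A$ be the inclusion of $\Vect\cdot e$. Its cofiber $L$ is the unit. So every $Q_k$ is $A$, and $e_0$ is right multiplication by $e$. It remains to show that $\eta$ is lax idempotent.

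We have $A\star A=\W(D_3)$, where $U$ acts through $E_3$, and where $e_0\star A$ and $A\star e_0$ are $E_1$ and $E_2$. The morphism $A\star\pi$ is the quotient by the image of $E_2$, and it takes $\emptyset$ to a free generator. Since $A\star e_0=(A\star\eta)(A\star\pi)$, the morphism $i=A\star\eta$ takes this generator to $\ell_2$. In the same way, $j=\eta\star A$ takes a free generator to $\ell_1$.

An algebra is 3-dualizable if and only if its dual is, so we may reverse the monoidal structure if necessary. We can thus assume that the exact triangle is $\ell_3\to\ell_2\to\ell_1$. Then $\Hom(\ell_2,\ell_3)$ and $\Hom(\ell_3,\ell_1)$ vanish in all degrees.

Let $\mu$ be the quotient of $A\star A$ by the submodule generated by $\emptyset$, that is, by the objects $\emptyset$ and $\ell_3$. The quotient is freely generated by the common image of $\ell_2$ and $\ell_1$. We identify it with $A$, so that $\mu i\simeq\id\simeq\mu j$ as morphisms of modules. The image of $i$ is left orthogonal to the kernel of $\mu$, and the image of $j$ is right orthogonal to it. Hence these two equivalences are the unit of an adjunction $i\dashv\mu$ and the counit of an adjunction $\mu\dashv j$ on underlying categories. Since they are $U$-linear, they give adjunctions of modules.
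\end{proof}

We close by relating the dualizability data to the categories of surfaces. The saddle $u$ takes $\one\boxtimes\one$ to the coend $\int^x x\boxtimes x^\flat$, and the disk $v$ takes $T(x)$ to $\Hom(x,\one)\simeq\Hom(\one,x^*)$. Thus a band contributes a coend over a pair of dual objects, and a disk contributes $\Hom(\one,-)$ applied to the product of the objects around it.

\begin{proposition}\label{prop:Surfaces}
Let $F$ be obtained from $D_n$ by gluing $r$ pairs of stops. Let $w$ be the $\star$-product with one factor for each stop of $D_n$, in order, where the $k$th pair contributes $x_k$ and $x_k^*$ and the unglued stops contribute $A$. Then
\[
\W(F)\simeq\int^{x_1,\dots,x_r\in\{A\}}\Hom(\one,w),
\]
compatibly with the actions of $U$ at the unglued stops.
\end{proposition}

\begin{proof}
Both $\Hom(\one,-)$ and $\W(D_1)\otimes_U-$ take $A$ to $\Vect$, with $e$ acting by zero. They therefore agree on all atomic objects, since these are absolute colimits of $A$. By (W1), it follows that
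\[
\Hom(\one,A^{\star n})\simeq\W(D_1)\otimes_UA^{\star n}\simeq\W(D_n)
\]
as modules over $U^{\otimes n}$.

By Proposition~\ref{prop:Duals} we have $A^*\simeq A$, so taking duals gives an anti-automorphism of $\End(A)$. It takes $e$ to an object of square zero that generates $U$ as an algebra. Such an object is $V\cdot e$ with $V$ invertible, hence equivalent to $e$ for our choice of $\kk$. By the universal property of $U$, this anti-automorphism is equivalent to the one defined by the strip. Each coend is therefore the tensor product with $\W(D_2)$ over $U\otimes U$, and the result follows from (W1).
\end{proof}

The same argument applies to all iterated duals of $x_k$. So the formula is unchanged, up to equivalence, by the double duals that arise when the framing of $F$ is changed.

\end{document}
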